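\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newtheorem{Def}[Ex]{Definition}
\newtheorem{Not}[Ex]{Notation}
\newtheorem{Rem}[Ex]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Ex]{Theorem}
\newtheorem{Prop}[Ex]{Proposition}
\newtheorem{Lem}[Ex]{Lemma}
\newtheorem{Cor}[Ex]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\underline{\mathrm{Aut}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
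\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[The Grothendieck ring of $\mathrm{Aut}(S)$]{The Grothendieck ring of the automorphism group scheme of a finite local algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$ and $S$ any finite local $k$-algebra with residue field $k$. We classify the irreducible representations of the automorphism group scheme of $S$ and give a presentation of its Grothendieck ring, both in terms of point stabilizers. Severitt did this for the fiber of the geometric Frobenius morphism and $p\neq 2$. For truncated polynomial algebras with arbitrary $p$-power exponents, and for finite purely inseparable field extensions, we obtain an explicit ring of Laurent polynomials.
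\end{abstract}
\maketitle

\section{Introduction}
Fix a field $k$ of characteristic $p>0$ and a finite dimensional commutative local $k$-algebra $S$ with maximal ideal $\m$ and residue field $k$. The group scheme $G=\Aut(S)$ is the structure group of fppf-fiber bundles with fiber $\Spec S$. Twisting by such a bundle maps the Grothendieck ring $\Rep(G)$ of finite dimensional representations to $K_0$ of the base. For
\[S=k[x_1,\ldots,x_n]/(x_1^{p^r},\ldots,x_n^{p^r})\]
the group is called $G(n,r)$, and the $r$-th geometric Frobenius morphism of a smooth $n$-dimensional variety is such a bundle. Severitt \cite[Theorem 7.1]{Sev12} proved for $p\neq 2$ that $\Rep(G(n,r))$ is spanned by induced representations and Frobenius pullbacks. Thus it is a quotient of $r+1$ copies of $\Rep(\GL_n)$, and he also found the relations. For $p=2$ he left the surjectivity open, except when $n=r=1$. We prove a theorem of this kind for every $S$ and every $p$.

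Let $B\subset G$ be the stabilizer of the closed point. Its irreducible representations are those of its image in $\GL(\m/\m^2)$, which is $\GL_n$ for $G(n,r)$. Write $\bar G$ and $\bar B$ for the quotients by the first Frobenius kernels. Our main result, Theorem \ref{main}, is an exact sequence
\[0\rightarrow\Rep(\bar B)\rightarrow\Rep(B)\oplus\Rep(\bar G)\rightarrow\Rep(G)\rightarrow 0,\]
where the surjection is given by induction and pullback. There is such a sequence for each Frobenius image of $G$ as well. After finitely many steps this yields generators, relations and the multiplication of $\Rep(G)$ in terms of point stabilizers (Theorem \ref{presentation}). The proof rests on a classification of the irreducible representations (Theorem \ref{classification}).

For $S=k[x_1,\ldots,x_n]/(x_1^{p^{r_1}},\ldots,x_n^{p^{r_n}})$ with arbitrary $r_i$, we also compute the contribution of the stabilizers. Then $\Rep(G)$ becomes an explicit subring of $\Z[t_1^{\pm1},\ldots,t_n^{\pm1}]$, and all irreducible characters are expressed by those of general linear groups (Theorems \ref{characters} and \ref{explicit}). Equal exponents give a positive answer to Severitt's question. Unequal exponents are needed to treat the automorphism group schemes of all finite field extensions (Corollary \ref{fields}).

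That a module of tensor fields is irreducible unless it belongs to the de Rham complex goes back to Rudakov \cite{Rud74} in characteristic $0$. For Witt algebras in characteristic $p$ see Shen \cite{She88} and Nakano \cite{Nak92}. For $G(n,r)$ see \cite{Sev12} and the work of Abrams on $G(n,1)$ cited there. From \cite{Sev12} we take the plan of combining this with Cartier's Theorem and a recursion along Frobenius. The operators $\sigma$ of Section \ref{sec:adm} follow Skryabin \cite{Skr04}. Quadratic elements of the enveloping algebra which act linearly over functions are a known tool in characteristic $0$, compare \cite{LLZ18} and \cite{BNZ19}. The version used here involves no division.

Two further difficulties arise for general $S$. First, $G$ need not have the triangular decomposition on which \cite{Sev12} is based. We use instead that $\Lie G$ is an $S$-module, and work with the de Rham complex of the foliation which it defines on the orbit of the closed point. Second, the recursion leaves the class of full automorphism groups. It can be continued because the Lie algebras of the Frobenius images turn out to be modules of integrable derivations in the sense of Hasse and Schmidt.

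\section{Basic Properties}
An \emph{algebraic group} is an affine group scheme of finite type over $k$. Subgroups, images and stabilizers are taken in the sense of schemes, and $g\in G$ is a point with values in some commutative $k$-algebra. All representations are finite dimensional. We write $F^s:H\rightarrow H^{(s)}$ for the $s$-th Frobenius morphism, $H_{(s)}$ for its kernel, and
\[\bar H:=H/H_{(1)}\subset H^{(1)}.\]
The representations of $H_{(1)}$ are the restricted $\Lie H$-modules \cite[I.9.6]{Jan03}. So we may identify $\bar H$-representations with $H$-representations killed by $\Lie H$, and $\Rep(\bar H)$ with a subring of $\Rep(H)$.

We use two standard facts. A normal unipotent subgroup acts trivially on every irreducible representation. If $M$ is a product of general linear groups, the irreducible $M_{(1)}$-representations are the restrictions of the irreducible $M$-representations $L_M(\mu)$ with restricted highest weight $\mu$. These restrictions are absolutely irreducible, and two of them are isomorphic if and only if the weights agree modulo $p$ \cite[II.3.10, II.3.15]{Jan03}.

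\begin{Lem}\label{clifford}
Let $E$ be an $H$-representation which is absolutely irreducible over $H_{(1)}$. Then $W\mapsto E\otimes W$ is a bijection, on isomorphism classes, from the irreducible $\bar H$-representations to the irreducible $H$-representations $V$ with $\Hom_{H_{(1)}}(E,V)\neq0$.
\end{Lem}
\begin{proof}
For any $H$-representation $V$, evaluation $E\otimes\Hom_{H_{(1)}}(E,V)\rightarrow V$ is an injective $H$-map onto the $E$-isotypic part of the $H_{(1)}$-socle. Moreover $\Hom_{H_{(1)}}(E,E\otimes W)=W$. Thus the subrepresentations of $E\otimes W$ are the $E\otimes W'$ for subrepresentations $W'\subset W$, and the claim follows.
\end{proof}

Now let $H\subset G$ be algebraic groups with $H(\bar k)=G(\bar k)$. We use the model
\[\ind_H^GV=\{\phi\in\Mor(G,V)\mid \phi(hg)=h\phi(g)\ \forall h\in H,\ g\in G\}\]
with $G$ acting by right translation, and put $\ev(\phi)=\phi(1)$. The scheme $H\backslash G$ has just one point. So it is the spectrum of the finite local algebra $C=\ind_H^Gk$, with maximal ideal $\mathfrak c=\ker(\ev)$. An \emph{equivariant $C$-module} is a $G$-representation $M$ with a $C$-module structure such that $C\otimes M\rightarrow M$ is equivariant. Its \emph{fiber} is the $H$-representation $M/\mathfrak cM$. The following is faithfully flat descent along $G\rightarrow H\backslash G$, see \cite[Theorem 1]{Tak79} and \cite[I.5]{Jan03}.

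\begin{Prop}\label{descent}
Induction and passage to the fiber are mutually inverse exact equivalences between $H$-representations and equivariant $C$-modules. Every equivariant $C$-module is free, and $\ev$ identifies the fiber of $\ind_H^GV$ with $V$.
\end{Prop}

Filtering by the powers of $\mathfrak c$ and using the Tensor Identity \cite[I.3.6]{Jan03}, we obtain
\begin{equation}\label{projection}
\res\ind_H^G(a)=[C]\,a,\qquad \ind_H^G(a)\,y=\ind_H^G(a\res y)
\end{equation}
for $a\in\Rep(H)$ and $y\in\Rep(G)$.

\begin{Lem}\label{origin}
Let $V$ be an $H$-representation.
\begin{enumerate}
\item A $G$-map $\Phi:E\rightarrow\ind_H^GV$ with $\ev\circ\,\Phi=0$ is zero.
\item Let $V$ be irreducible and $M\subset\ind_H^GV$ a nonzero subrepresentation. Then $\ev(M)=V$ and $CM=\ind_H^GV$. If $M$ contains a nonzero $C$-submodule, then $M=\ind_H^GV$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (1) is Frobenius reciprocity. It gives $\ev(M)\neq0$, so $\ev(M)=V$, and $CM=\ind_H^GV$ by Nakayama's Lemma. The largest $C$-submodule $M'\subset M$ is the kernel of the $G$-map $M\rightarrow\Hom_k(C,(\ind_H^GV)/M)$, so it is a subrepresentation. If it is nonzero, then $M'=CM'=\ind_H^GV$.
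\end{proof}

\section{Admissible Groups}\label{sec:adm}
Let $S$ be as in the introduction. We write $f(0)\in k$ for the residue of $f\in S$. The Lie algebra of $\Aut(S)$ is the $S$-module $\Der_k(S)$.

\begin{Def}
A subgroup $G\subset\Aut(S)$ is \emph{admissible} if $\g=\Lie G$ is an $S$-submodule of $\Der_k(S)$.
\end{Def}

Let $G$ be admissible. The multiplication $S\otimes\g\rightarrow\g$ is $G$-equivariant. Let $B\subset G$ be the stabilizer of $\m$. Then $B(\bar k)=G(\bar k)$ and
\[\bb:=\Lie B=\{D\in\g\mid D(S)\subset\m\}.\]
Let $P$ be the image of $B$ in $\GL(\m/\m^2)$. The kernel of $B\rightarrow P$ acts trivially on all $\m^j/\m^{j+1}$, so it is unipotent. Hence $\Rep(B)=\Rep(P)$. We put
\[\I:=\ind_B^G,\qquad\bar\I:=\ind_{\bar B}^{\bar G},\qquad R:=\I(k),\qquad \bar R:=\bar\I(k)=R^{\g}.\]
The orbit map gives an immersion $B\backslash G\rightarrow\Spec S$ \cite[III, \S3, 5.2]{DG70}, which is closed as the target has one point. That is, the equivariant algebra map
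\[S\rightarrow R,\qquad f\mapsto\bigl(g\mapsto (gf)(0)\bigr)\]
is surjective. We denote its kernel by $\mathfrak j$ and regard $R$-modules as $S$-modules. Let
\[\kk:=\{D\in\g\mid D(S)\subset\mathfrak j\},\qquad\cF:=\g/\kk\subset\Der_k(R).\]
Here $\kk$ is a $G$-stable $S$-submodule and a restricted ideal of $\g$, and $\cF$ is an equivariant $R$-module.

The pairing $\g\times\m\rightarrow k$, $(D,f)\mapsto D(f)(0)$, is $B$-invariant with left kernel $\bb$. Its right kernel is a $B$-stable ideal $\m'\supset\m^2+\mathfrak j$. We put
\[N:=\m/\m'\cong(\g/\bb)^{\vee},\qquad m:=\dim N.\]
The case $m=0$ is allowed. Choose $x_1,\ldots,x_m\in\m$ and $D_1,\ldots,D_m\in\g$ which lift dual bases. The matrix $(D_i(x_j))$ is invertible over $S$. As $G$ is admissible, we can therefore arrange that
\[D_i(x_j)=\delta_{ij}.\]

\begin{Lem}\label{lie}
The following statements hold.
\begin{enumerate}
\item The fiber of $\cF$ is $\g/\bb$. The $D_i$ form an $R$-basis of $\cF$, and in $\cF$ we have $[D_i,D_j]=0$ and $D_i^p=0$.
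\item The map $\bb\rightarrow\gl(N)$ sends $x_aD_i$ to the matrix unit $E_{ai}$. Its kernel is $\kk+\m'\g+\m\bb$.
\item The space $\m'\g+\m\bb$ kills every irreducible $B$-representation.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) By Proposition \ref{descent}, the inclusion $\cF\subset\Hom_k(R,R)$ of equivariant $R$-modules induces an injection $\cF/\m\cF\rightarrow\Hom_k(R,k)$. The composite map $\g\rightarrow\Hom_k(R,k)$ has kernel $\bb$. Thus $\bb=\kk+\m\g$, the fiber is $\g/\bb$, and the $D_i$ are a basis. Consequently $D=\sum_jD(x_j)D_j$ for all $D\in\cF$. Both $[D_i,D_j]$ and $D_i^p$ kill all $x_a$, so they vanish.

(2) The first claim is clear. From $\bb=\kk+\m\g$ we get
\[\bb=\kk+\m'\g+\m\bb+\sum_{a,i}k\,x_aD_i.\]
The first three summands map $S$ into $\m'$, and the last one maps isomorphically onto $\gl(N)$.

(3) The elements of $\m'\g+\m\bb$ map $\m$ into $\m'$ and $\m'$ into $\m^2$. So they lie in the Lie algebra of the kernel of $B\rightarrow\GL(\m/\m')\times\GL(\m'/\m^2)$, which is normal and unipotent.
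\end{proof}

We denote the action of $\g$ on an equivariant $R$-module by $\rho$. It satisfies $[\rho(D),f]=D(f)$ for $f\in S$ and $D\in\g$. Put
\[\sigma(f,D):=\rho(fD)-f\rho(D).\]

\begin{Lem}\label{sigma}
Let $V$ be an irreducible $B$-representation. On $\I(V)$ the following holds for $f,h\in S$ and $D\in\g$.
\begin{enumerate}
\item The operator $\sigma(f,D)$ is $R$-linear. On the fiber $V$ it induces the action of $(f-f(0))D\in\bb$.
\item $\sigma(f,hD)=h\sigma(f,D)$ and $\sigma(fh,D)=f\sigma(h,D)+h\sigma(f,D)$.
\item If $D\in\kk$, then $\rho(D)$ is $R$-linear and $\rho(fD)=f\rho(D)$.
\item If $\bb$ kills $V$, then $\sigma=0$ and $\rho(\kk)=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
We have $[\sigma(f,D),h]=fD(h)-fD(h)=0$ and
\[\ev\circ\,\sigma(f,D)=\ev\circ\,\rho\bigl((f-f(0))D\bigr).\]
This gives (1), as $\ev$ is a $B$-map.

The expression $\sigma(f,hD)-h\sigma(f,D)$ defines a $G$-map
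\[S\otimes S\otimes\g\otimes\I(V)\rightarrow\I(V).\]
On the fiber it induces $(f-f(0))(h-h(0))D\in\m'\g$, which kills $V$ by Lemma \ref{lie}(3). So it vanishes by Lemma \ref{origin}(1). The second formula of (2) now follows from $\sigma(fh,D)=\sigma(f,hD)+f\sigma(h,D)$.

For $D\in\kk$, the element $D(f)$ is zero in $R$, so $\rho(D)$ is $R$-linear. Moreover $(f-f(0))D\in\m\bb$ kills $V$. Hence the $G$-map $S\otimes\kk\otimes\I(V)\rightarrow\I(V)$ given by $\sigma$ vanishes by Lemma \ref{origin}(1). This proves (3). The same argument gives (4), since $\m\g$ and $\kk$ lie in $\bb$.
\end{proof}

For $f,h\in S$ and $D,D'\in\g$ we define
\begin{align*}
Q(f,h;D,D'):={}&\rho(fhD)\rho(D')-\rho(fD)\rho(hD')\\
&-\rho(hD)\rho(fD')+\rho(D)\rho(fhD').
\end{align*}
These operators preserve subrepresentations and commute with $G$-maps.

\begin{Lem}\label{quadratic}
Let $V$ be an irreducible $B$-representation. On $\I(V)$ we have
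\[Q(f,h;D,D')=\bigl(D(f)-\sigma(f,D)\bigr)\sigma(h,D')+\bigl(D(h)-\sigma(h,D)\bigr)\sigma(f,D').\]
In particular, this operator is $R$-linear, and $Q(f,h;uD,D')=u\,Q(f,h;D,D')$ for all $u\in S$.
\end{Lem}
\begin{proof}
Lemma \ref{sigma}(2) gives $\rho(fhD')=f\rho(hD')+h\rho(fD')-fh\rho(D')$. We insert this in the last term of $Q$ and move $\rho(D)$ past the functions. The result is
\begin{align*}
Q={}&\sigma(fh,D)\rho(D')-\sigma(f,D)\rho(hD')-\sigma(h,D)\rho(fD')\\
&+D(f)\sigma(h,D')+D(h)\sigma(f,D').
\end{align*}
Now substitute $\sigma(fh,D)=\sigma(f,D)h+\sigma(h,D)f$. The last two claims follow from the formula and Lemma \ref{sigma}(1),(2).
\end{proof}

\section{Frobenius Images}
In this section $G=\Aut(S)$. We denote by
\[G_s\subset G^{(s)}=\Aut(S^{(s)})\]
the image of $F^s$. Thus $G_0=G$ and $G_{s+1}=\bar G_s$. In order to argue recursively, we have to show that these groups are admissible.

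A derivation $D$ of $S$ is called \emph{$q$-integrable} if there is a $g\in G(k[t]/(t^{q+1}))$ with $g\equiv1+tD$ modulo $t^2$. It is well known that these derivations form an $S$-module, see \cite{Nar12}. Indeed, given $f\in S$, compose $g|_S:S\rightarrow S[t]/(t^{q+1})$ with the $S$-algebra endomorphism $t\mapsto ft$. This defines a point of $G$ which is congruent to $1+tfD$.

\begin{Prop}\label{admissible}
All $G_s\subset\Aut(S^{(s)})$ are admissible. More precisely, if $k$ is perfect, then
\[\Lie G_s=\{D^{(s)}\mid D\in\Der_k(S)\text{ is $p^s$-integrable}\}.\]
\end{Prop}
\begin{proof}
Images and Lie algebras commute with field extensions, and admissibility can be tested after such an extension. So let $k$ be perfect. Then each element of $S^{(s)}$ has the form $f^{(s)}$, and $f^{(s)}D^{(s)}=(fD)^{(s)}$. Hence it is enough to prove the formula.

Put $q=p^s$ and $A=k[t]/(t^{q+1})$. We embed the dual numbers $k[\epsilon]$ into $A$ by $\epsilon\mapsto t^q$. With respect to a basis of $S$, the map $F^s$ raises matrix entries to the $q$-th power. So for $g\in G(A)$ with $g\equiv1+tD$ modulo $t^2$, we get
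\begin{equation}\label{frob}
F^s(g)=1+t^qD^{(s)}.
\end{equation}
This shows $D^{(s)}\in\Lie G_s$.

Conversely, let $\xi\in\Lie G_s$, and let $K$ be the first Frobenius kernel of $G_s$. The map $F^s:G\rightarrow G_s$ is faithfully flat, and the preimage of $K$ is $G_{(s+1)}$. So $F^s$ identifies $k[K]$ with the subalgebra of $q$-th powers in $k[G_{(s+1)}]$. By the structure theorem for infinitesimal groups over a perfect field \cite[14.4]{Wat79},
\[k[G_{(s+1)}]\cong k[y_1,\ldots,y_l]/(y_1^{p^{e_1}},\ldots,y_l^{p^{e_l}})\]
with $e_j\leq s+1$. Hence $k[K]$ is generated by the $y_j^q$ with $e_j=s+1$. The point $1+\epsilon\xi$ of $K$ sends these to $c_j^q\epsilon$ for some $c_j\in k$. Define $g\in G_{(s+1)}(A)$ by $y_j\mapsto c_jt$ if $e_j=s+1$, and $y_j\mapsto0$ otherwise. This is possible as $t^{pq}=0$. Then $g\equiv1$ modulo $t$ and $F^s(g)=1+t^q\xi$. By \eqref{frob}, $\xi=D^{(s)}$ for a $q$-integrable $D$.
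\end{proof}

\begin{Not}\label{tower}
We write $B_s$, $P_s$, $R_s$ and $N_s$ for the objects $B$, $P$, $R$ and $N$ attached to $G_s$. We have $\bar B_s\subset B_{s+1}$, and both groups have the same $\bar k$-points as $G_{s+1}$. Fix an $r$ such that $f^{p^r}=0$ for all $f\in\m$. Then $(gf)(0)^{p^r}=0$ for all $g\in G$ and $f\in\m$, which means that
\[G_r=B_r.\]
\end{Not}

The next example shows two phenomena which do not occur for $G(n,r)$.

\begin{Ex}\label{umbrella}
Consider the truncated Whitney umbrella
\[S=k[x,y,z]/\bigl((x^p,\,y^p-xz^p)+(y,z)^{p+1}\bigr).\]
Apply a derivation $D$ to the relations $xz^p=y^p$, $yz^p=0$ and $zz^p=0$. It follows that $D(x)$, $D(y)$ and $D(z)$ annihilate $z^p\neq0$, so they lie in $\m$. Thus $\g=\bb$ and $G_{(1)}\subset B$. However,
\[g:(x,y,z)\mapsto(x+t^p,\,y+tz,\,z)\]
is a point of $G$ over $k[t]/(t^{p^2})$ which is not in $B$. Hence there is no subgroup $G^-$ for which $B\times G^-\rightarrow G$ is an isomorphism: it would be infinitesimal and nontrivial, with Lie algebra zero. Furthermore $F(g)$ lies in $B_1$. It does not lie in $\bar B_0$, whose preimage is $BG_{(1)}=B$. So $\bar B_0\neq B_1$.
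\end{Ex}

\section{Differentials and the Cartier Isomorphism}\label{sec:dR}
Let $G$ again be any admissible group. Let $W$ be an irreducible $\bar B$-representation and put $\cE=\I(W)$. By Lemma \ref{sigma}(4), $\cF$ acts on $\cE$ by a flat connection. Let $\Omega^i(W)$ be the space of alternating $R$-multilinear maps $\cF^i\rightarrow\cE$. It is an equivariant $R$-module with fiber $\Lambda^iN\otimes W$ by Lemma \ref{lie}(1). Thus
\[\Omega^i(W)\cong\I(\Lambda^iN\otimes W).\]
For $0\leq i\leq m$, the module $\Lambda^iN$ is absolutely irreducible over $\gl(N)$, and hence over $\bb$. It is nontrivial for $i\geq1$. By Lemma \ref{clifford}, all $\Lambda^iN\otimes W$ are irreducible $B$-representations.

The Chevalley--Eilenberg differential gives the \emph{de Rham complex}
\[0\rightarrow\Omega^0(W)\xrightarrow{d}\Omega^1(W)\xrightarrow{d}\cdots\xrightarrow{d}\Omega^m(W)\rightarrow0.\]
The map $d$ is built from the bracket of $\cF$ and the action on $\cE$, so it is $G$-equivariant. The Lie algebra $\g$ acts by Lie derivatives, and we have Cartan's formula
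\begin{equation}\label{cartan}
\rho(D)=d\iota_D+\iota_Dd,
\end{equation}
where $\iota_D$ is the contraction. The $dx_j$ form the basis of $\Omega^1(k)$ dual to the $D_j$. For $I\subset\{1,\ldots,m\}$, we write $dx_I$ and $x_I$ for the corresponding products. By Lemma \ref{lie}(1), the operators $\rho(D_j)$ on $\Omega^i(W)$ commute and satisfy
\begin{equation}\label{coordinates}
\rho(D_j)^p=0,\qquad d=\sum_jdx_j\wedge\rho(D_j).
\end{equation}

As in Cartier descent \cite[Theorem 5.1]{Kat70}, there is a Taylor decomposition
\begin{equation}\label{taylor}
\cE=\bigoplus_{\alpha\in\{0,\ldots,p-1\}^m}x^\alpha\,\cE^{\g},\qquad \cE^{\g}=\bigcap_j\ker\rho(D_j).
\end{equation}
The second equality holds as $\rho(D)$ is $R$-linear in $D\in\cF$. For the first, put $\pi_j=\sum_{a<p}(-x_j)^a\rho(D_j)^a/a!$. Then
\[\rho(D_j)\pi_j=0,\qquad\sum_{a<p}\frac{x_j^a}{a!}\,\pi_j\,\rho(D_j)^a=1.\]
As operators with different indices $j$ commute, the summands in \eqref{taylor} span $\cE$. To see that a relation $\sum x^\alpha e_\alpha=0$ with $e_\alpha\in\cE^\g$ is trivial, apply $\prod_j\rho(D_j)^{\alpha_j}$ for an $\alpha$ of maximal degree with $e_\alpha\neq0$.

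In particular, $\cE^\g$ generates the free $R$-module $\cE$. As $R$ is local, we can fix an $R$-basis $(e_c)$ of $\cE$ contained in $\cE^\g$. Then $\Omega^\bullet(W)=\bigoplus_c\Omega^\bullet(k)e_c$ as complexes. The following is an equivariant form of Cartier's Theorem for the foliation $\cF$. Its proof follows the one in \cite[Theorem 7.2]{Kat70}.

\begin{Prop}\label{cartier}
The cohomology $H^i(W)$ of $\Omega^\bullet(W)$ is killed by $\g$, and
\[H^i(W)\cong\bar\I(\Lambda^iN^{(1)}\otimes W)\]
as $\bar G$-representations.
\end{Prop}
\begin{proof}
The first claim follows from \eqref{cartan}. As $d$ is $\bar R$-linear, $H^i(W)$ is a $\bar G$-equivariant $\bar R$-module. By Proposition \ref{descent} for $\bar B\subset\bar G$, we only have to compute its fiber. Let $\bar\m$ be the maximal ideal of $\bar R$.

By \eqref{taylor} for $\cE=R$, the complex $\Omega^\bullet(k)$ is the tensor product of $\bar R$ and the complexes
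\[\langle1,x_j,\ldots,x_j^{p-1}\rangle\rightarrow\langle dx_j,x_jdx_j,\ldots,x_j^{p-1}dx_j\rangle,\qquad 1\leq j\leq m.\]
So the classes of the $x_I^{p-1}dx_I\,e_c$ with $|I|=i$ form an $\bar R$-basis of $H^i(W)$. Therefore the wedge product is an equivariant isomorphism
\[\Lambda^i_{\bar R}H^1(k)\otimes_{\bar R}H^0(W)\rightarrow H^i(W),\]
and $\ev$ identifies the fiber of $H^0(W)$ with $W$.

It remains to show that the fiber of $H^1(k)$ is $N^{(1)}$. Put $\gamma(f)=[f^{p-1}df]$ for $f\in S$. This is additive, since the error term is the differential of the integral polynomial $((f+h)^p-f^p-h^p)/p$. Also
\[\gamma(fh)=f^p\gamma(h)+h^p\gamma(f).\]
The same holds after extending scalars to any $k$-algebra $A$, where $\gamma$ is $p$-linear over $A$ and commutes with $G(A)$. So $\gamma$ defines a $G$-map $S^{(1)}\rightarrow H^1(k)$, and thus a $B$-map
\[\m^{(1)}\rightarrow H^1(k)/\bar\m H^1(k).\]
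By \eqref{taylor}, the image of $\m'$ in $R$ is $\bar\m+\m^2R$. As $d(\bar\m)=0$, and as $p$-th powers of elements of $\m$ map into $\bar\m$, our map factors through $N^{(1)}$. It sends the basis $(x_j)$ to the basis $([x_j^{p-1}dx_j])$.
\end{proof}

\section{Irreducible Representations}
We keep an admissible group $G$ and study
\[L(V):=\soc\I(V)\]
for irreducible $B$-representations $V$. We call $V$ \emph{exceptional} if $V\cong\Lambda^iN\otimes W$ for some $0\leq i\leq m$ and some irreducible $\bar B$-representation $W$. The $\Lambda^iN$ are pairwise nonisomorphic over $\bb$, so $i$ and $W$ are unique by Lemma \ref{clifford}. The case $i=0$ means that $\bb$ kills $V$.

\begin{Prop}\label{typical}
If $V$ is not exceptional, then $\I(V)$ is irreducible. Every irreducible $B$-quotient of $\I(V)$ is isomorphic to $V$.
\end{Prop}
\begin{proof}
Let $\cQ$ be the span of all operators $Q(f,h;D,D')$ on $\I(V)$ and all $\rho(D)$ with $D\in\kk$. By Lemmas \ref{sigma}(3) and \ref{quadratic}, it consists of $R$-linear maps and satisfies $R\cQ=\cQ$.

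Suppose that $\cQ=0$. Then $\kk$ kills $V$. By Lemma \ref{lie}(2),(3), $\bb$ acts on $V$ through a restricted action of $\gl(N)$, and $\sigma(x_a,D_i)$ induces $E_{ai}$ on the fiber $V$. Lemma \ref{quadratic} for $Q(x_a,x_b;D_a,D_b)$ gives the relations
\[2(1-E_{aa})E_{aa}=0,\qquad(1-E_{aa})E_{bb}=E_{ba}E_{ab}\quad(a<b)\]
on $V$. Choose an irreducible $\gl(N)$-submodule of $V$, and a highest weight vector in it, of weight $\mu\in\mathbb F_p^m$. All $\mu_a$ lie in $\{0,1\}$. For odd $p$ this follows from the first relation, and for $p=2$ it is automatic. The second relation gives $(1-\mu_a)\mu_b=0$ for $a<b$. Hence $\mu=(1,\ldots,1,0,\ldots,0)$, and the submodule is some $\Lambda^iN$. By Lemma \ref{clifford}, $V$ is exceptional. This contradiction shows $\cQ\neq0$.

Let $M\subset\I(V)$ be a nonzero subrepresentation. As $RM=\I(V)$, we have $\cQ M\neq0$. But $\cQ M$ is an $R$-submodule contained in $M$. So $M=\I(V)$ by Lemma \ref{origin}(2), and $\I(V)$ is irreducible.

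The space $\cQ\I(V)$ is the image of a $G$-map from $\bigl((S^{\otimes2}\otimes\g^{\otimes2})\oplus\kk\bigr)\otimes\I(V)$. So it is a nonzero subrepresentation and equals $\I(V)$. Now an irreducible $B$-quotient $V'$ of $\I(V)$ gives a nonzero $G$-map $\theta:\I(V)\rightarrow\I(V')$. For $u\in S$ and $\phi\in\I(V)$, Lemma \ref{quadratic} for $V$ and $V'$ yields
\begin{align*}
\theta\bigl(u\,Q(f,h;D,D')\phi\bigr)&=\theta\bigl(Q(f,h;uD,D')\phi\bigr)\\
&=Q(f,h;uD,D')\theta(\phi)=u\,\theta\bigl(Q(f,h;D,D')\phi\bigr).
\end{align*}
The same computation works for $\rho(D)\phi$ with $D\in\kk$. Hence $\theta$ is $R$-linear. By Proposition \ref{descent} it comes from a nonzero $B$-map $V\rightarrow V'$.
\end{proof}

\begin{Prop}\label{exceptional}
Let $V=\Lambda^iN\otimes W$ be exceptional with $1\leq i\leq m$. Then $L(V)=d\Omega^{i-1}(W)$, and this is irreducible. Every irreducible $B$-quotient of $L(V)$ is isomorphic to $V$.
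\end{Prop}
\begin{proof}
Put $L=d\Omega^{i-1}(W)$. It contains the forms $dx_I\,e_c$ with $|I|=i$, so it is nonzero. Let $M\subset\Omega^i(W)$ be a nonzero subrepresentation. By \eqref{coordinates}, there is a nonzero $\omega\in M$ killed by all $\rho(D_j)$, and it is closed. Choose $l$ with $\eta:=\iota_{D_l}\omega\neq0$. For all $f\in S$, formula \eqref{cartan} gives
\begin{equation}\label{generate}
d(f\eta)=\rho(fD_l)\omega\in M.
\end{equation}
So the subrepresentation $d^{-1}(M)\subset\I(\Lambda^{i-1}N\otimes W)$ contains $R\eta$. By Lemma \ref{origin}(2) it is everything, that is, $L\subset M$. Thus $L$ is irreducible and equal to the socle.

The space $L$ is spanned by the $d(f\,dx_J\,e_c)$ with $f\in\m$ and $|J|=i-1$. For $l\notin J$ we have $dx_l\wedge dx_J\,e_c\in L$, and as in \eqref{generate}
\[d(f\,dx_J\,e_c)=\rho(fD_l)(dx_l\wedge dx_J\,e_c).\]
If $f\in\m'$, this vanishes in every irreducible $B$-quotient of $L$, by Lemma \ref{lie}(3). Since $\m=\m'\oplus\langle x_1,\ldots,x_m\rangle$, the largest semisimple $B$-quotient of $L$ is spanned by the images of the $dx_I\,e_c$. So its dimension is at most $\dim V$. As $\ev:L\rightarrow V$ is surjective, this quotient is $V$.
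\end{proof}

\begin{Thm}\label{classification}
Let $G$ be admissible. On isomorphism classes, $V\mapsto L(V)$ is a bijection from the irreducible $B$-representations not killed by $\bb$ to the irreducible $G$-representations not killed by $\g$. If $V$ is not exceptional, then $L(V)=\I(V)$. If $V=\Lambda^iN\otimes W$ with $1\leq i\leq m$, then
\[[L(V)]=\sum_{j=i}^m(-1)^{j-i}\Bigl([\I(\Lambda^jN\otimes W)]-[\bar\I(\Lambda^jN^{(1)}\otimes W)]\Bigr)\]
in $\Rep(G)$, and $\dim L(V)=\binom{m-1}{i-1}(1-p^{-m})\dim R\cdot\dim W$.
\end{Thm}
\begin{proof}
By the two Propositions, $L(V)$ is irreducible and determines $V$. It maps onto $V$, so it is not killed by $\g$.

Conversely, let $L$ be irreducible and not killed by $\g$. An irreducible $B$-quotient $V$ of $L$ gives an embedding $L\subset\I(V)$. Suppose that $\bb$ kills $V$. Then the $\rho(D_j)$ have a common null vector in $L$ by \eqref{coordinates}, and it is $\g$-invariant by \eqref{taylor}. So the subrepresentation $L^\g$ is nonzero and equals $L$, a contradiction. Hence $\bb$ does not kill $V$, and $L=L(V)$.

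The formula for the class follows from Proposition \ref{cartier} and
\begin{equation}\label{layers}
[\Omega^j(W)]=[d\Omega^{j-1}(W)]+[H^j(W)]+[d\Omega^j(W)].
\end{equation}
For the dimension, note that $\dim R=p^m\dim\bar R$ by \eqref{taylor}.
\end{proof}

The irreducible representations killed by $\g$ are those of $\bar G$. By Proposition \ref{admissible}, we can apply the Theorem to $G_0,\ldots,G_{r-1}$ in turn. As $G_r=B_r$, we obtain a complete list.

\begin{Cor}\label{list}
The irreducible representations of $\Aut(S)$ are, without repetition, the
\[(F^s)^*\soc\ind_{B_s}^{G_s}V,\qquad0\leq s\leq r.\]
Here $V$ runs through the irreducible $P_s$-representations, subject for $s<r$ to the condition that $\Lie B_s$ does not kill $V$.
\end{Cor}

\section{The Grothendieck Ring}
For an admissible group $G$ we put
\[\delta:=\sum_{i=0}^m(-1)^i[\Lambda^iN]\in\Rep(B),\qquad\delta^{(1)}:=\sum_{i=0}^m(-1)^i[\Lambda^iN^{(1)}]\in\Rep(\bar B).\]

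\begin{Thm}\label{main}
Let $S$ be a finite local $k$-algebra with residue field $k$, and let $G$ be $\Aut(S)$ or any admissible subgroup. Then the sequence of abelian groups
\[0\rightarrow\Rep(\bar B)\xrightarrow{\alpha}\Rep(B)\oplus\Rep(\bar G)\xrightarrow{\beta}\Rep(G)\rightarrow0\]
is exact, where
\[\alpha(a)=\bigl(\delta a,\,-\bar\I(\delta^{(1)}a)\bigr),\qquad\beta(b,y)=\I(b)+y.\]
\end{Thm}
\begin{proof}
The complex $\Omega^\bullet(W)$ and its cohomology have the same Euler characteristic in $\Rep(G)$. By Proposition \ref{cartier}, this says $\beta\alpha([W])=0$. Thus $\beta\alpha=0$.

Write $\Rep(B)=\Rep(\bar B)\oplus\Rep'(B)$, where $\Rep'(B)$ is spanned by the irreducible $V$ not killed by $\bb$. By Theorem \ref{classification}, the corresponding $[L(V)]$ form a basis of the group $\Rep(G)/\Rep(\bar G)$. If $V$ is not exceptional, then $[\I(V)]=[L(V)]$. For $1\leq i\leq m$, equation \eqref{layers} gives
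\[[\I(\Lambda^iN\otimes W)]\equiv[L(\Lambda^iN\otimes W)]+[L(\Lambda^{i+1}N\otimes W)]\mod\Rep(\bar G),\]
where the last term is absent for $i=m$. So the matrix of
\[\I:\Rep'(B)\rightarrow\Rep(G)/\Rep(\bar G)\]
is a direct sum of finite unitriangular blocks. Hence $\beta$ maps $\Rep'(B)\oplus\Rep(\bar G)$ isomorphically onto $\Rep(G)$.

Finally, $\delta a\equiv a$ modulo $\Rep'(B)$ for $a\in\Rep(\bar B)$. So $\alpha$ is injective, and its image is a complement of $\Rep'(B)\oplus\Rep(\bar G)$. Together with $\beta\alpha=0$, this proves exactness.
\end{proof}

Now let $G=\Aut(S)$. We use Notation \ref{tower} and write $\delta_s$ and $\delta_s^{(1)}$ for the classes attached to $N_s$. Define
\begin{align*}
\I_s&:=(F^s)^*\circ\ind_{B_s}^{G_s}:\Rep(P_s)=\Rep(B_s)\rightarrow\Rep(G),\\
\alpha_s(a)&:=\Bigl(\delta_sa,\,-\ind_{\bar B_s}^{B_{s+1}}(\delta_s^{(1)}a)\Bigr)\in\Rep(P_s)\oplus\Rep(P_{s+1})
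\end{align*}
for $a\in\Rep(\bar B_s)$. By Example \ref{umbrella}, the last induction need not be the identity.

\begin{Thm}\label{presentation}
For $G=\Aut(S)$, the sequence
\[0\rightarrow\bigoplus_{s=0}^{r-1}\Rep(\bar B_s)\xrightarrow{\sum\alpha_s}\bigoplus_{s=0}^r\Rep(P_s)\xrightarrow{\sum\I_s}\Rep(G)\rightarrow0\]
is exact. The multiplication of $\Rep(G)$ is given by
\[\I_s(a)\,\I_t(b)=\I_s\bigl(a\cdot(F^{t-s})^*([R_t]\,b)\bigr)\qquad(s\leq t),\]
where we pull back along $F^{t-s}:B_s\rightarrow B_t$.
\end{Thm}
\begin{proof}
By Proposition \ref{admissible}, Theorem \ref{main} applies to each $G_s$. It presents $\Rep(G_s)$ as the cokernel of
\[\Rep(\bar B_s)\rightarrow\Rep(B_s)\oplus\Rep(G_{s+1}).\]
By transitivity of induction, this map is $\alpha_s$ followed by $\ind_{B_{s+1}}^{G_{s+1}}$ on the second summand. We start with $\Rep(G_r)=\Rep(B_r)$ and substitute these presentations into each other. This shows that $\sum\I_s$ identifies $\Rep(G)$ with the cokernel of $\sum\alpha_s$. The latter map is triangular with injective diagonal entries $a\mapsto\delta_sa$, so it is injective. The product formula follows from \eqref{projection}.
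\end{proof}

\begin{Rem}
Theorem \ref{main} fails for nonlocal algebras, with $B$ the stabilizer of the radical. For odd $p$ and $S=k[x]/(x^p)\times k[y]/(y^2)$, we have $G=G(1,1)\times\mathbb G_m$. In any element of the image of $\beta$, the multiplicity of the weight $1$ of the factor $\mathbb G_m$ is divisible by $p$. So $\beta$ is not surjective. One passes to nonlocal algebras by Clifford theory instead, as in Corollary \ref{fields} below.
\end{Rem}

\section{Truncated Polynomial Algebras}
We now make everything explicit for $G=\Aut(S)$ with
\[S=k[x_1,\ldots,x_n]/(x_1^{p^{r_1}},\ldots,x_n^{p^{r_n}}),\qquad r=r_1\geq\ldots\geq r_n\geq1.\]
As $S$ is defined over $\mathbb F_p$, we identify it with its Frobenius twists. The diagonal torus $T\subset G$ has character group $X=\Z^n$, where $x_i$ has weight $\varepsilon_i$. Put $\omega_i=\varepsilon_1+\ldots+\varepsilon_i$. Restriction to $T$ defines the character map $\ch$ with values in $\Z[X]=\Z[t_1^{\pm1},\ldots,t_n^{\pm1}]$. Pullback by $F$ corresponds to the endomorphism $\psi:t_i\mapsto t_i^p$.

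\begin{Not}
For $0\leq s\leq r$, let $n_s$ be the number of $i$ with $r_i>s$, and put
\[u_s:=\prod_{i=1}^{n_s}\frac{t_i^{p^{r_i-s}}-1}{t_i-1},\qquad\Delta_s:=\prod_{i=1}^{n_s}(1-t_i).\]
The \emph{$s$-blocks} of $\{1,\ldots,n\}$ are the fibers of $i\mapsto\min(r_i,s+1)$. They become finer as $s$ grows, and for $s<r$ the first one is $\{1,\ldots,n_s\}$. Let $M_s\subset\GL_n$ be the corresponding group of block diagonal matrices and $\Sigma_s$ its Weyl group. Define subrings of $\Z[X]$ by
\[\Gamma_r:=\Z[X]^{\Sigma_r},\qquad\Gamma_s:=\Z[X]^{\Sigma_s}\cdot\psi(\Gamma_{s+1})\quad(s<r),\]
where the product means the span of all products. Finally, let
\[X_+:=\{\lambda\in X\mid\lambda_i\geq\lambda_{i+1}\text{ whenever }r_i=r_{i+1}\}.\]
Let $X_s$ be the set of $\mu\in X$ such that $0\leq\mu_i<p$ if $i$ is the last index of its $s$-block, and $0\leq\mu_i-\mu_{i+1}<p$ otherwise.
\end{Not}

The set $X_s$ represents $X/pX$ and consists of restricted weights of $M_s$. If $\lambda=\mu+p\nu\in X_+$ with $\mu\in X_s$, then $p(\nu_i-\nu_{i+1})>-p$ whenever $r_i=r_{i+1}$, so $\nu\in X_+$. Thus $(\mu,\nu)\mapsto\mu+p\nu$ is a bijection $X_s\times X_+\rightarrow X_+$.

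Write $g(x_i)=\sum_Ia_{i,I}x^I$ in the monomial basis, and let $a_{ij}$ be the coefficient of $x_j$. The condition $g(x_i)^{p^{r_i}}=0$ means that $a_{i,I}^{p^{r_i}}=0$ whenever $x^{p^{r_i}I}\neq0$. So $G$ is the open subscheme where $\det(a_{ij})$ is invertible, in a product of affine lines and Frobenius kernels of $\mathbb G_a$, compare \cite[\S7]{RS18}. The map $F$ raises each coordinate to the $p$-th power. Hence $G_s\subset G$ is given by
\[a_{i,I}^{p^{\max(r_i-s,0)}}=0\quad\text{whenever}\quad x^{p^{r_i}I}\neq0,\]
and $B_s$ by the further equations $a_{i,0}=0$. From this we read off that $\bar B_s=B_{s+1}$, that
\[R_s=k[x_1,\ldots,x_{n_s}]/(x_1^{p^{r_1-s}},\ldots,x_{n_s}^{p^{r_{n_s}-s}}),\]
and that $N_s$ has the basis $x_1,\ldots,x_{n_s}$. So $\ch R_s=u_s$. Both $\delta_s\in\Rep(B_s)$ and $\delta_s^{(1)}\in\Rep(B_{s+1})$ have character $\Delta_s$. Furthermore $P_s$ is the subgroup of linear substitutions in $B_s$,
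\[P_s=\bigl\{(a_{ij})\in\GL_n\bigm| a_{ij}^{p^{\max(r_i-s,0)}}=0\text{ whenever }r_j>r_i\bigr\},\]
and $\bar P_s=P_{s+1}$. These are parabolic subgroup schemes, in general not reduced.

Let $\tilde P_s\subset\GL_n$ be the smooth parabolic subgroup given by $a_{ij}=0$ whenever $r_j>r_i$ and $r_i\leq s$. Its Levi quotient is $M_s$. It contains $P_s$ and has the same first Frobenius kernel, and $\tilde P_r=P_r$. We regard $M_s$-representations as $P_s$-representations and define recursively
\[V_r(\lambda):=L_{M_r}(\lambda),\qquad V_s(\mu+p\nu):=L_{M_s}(\mu)\otimes F^*V_{s+1}(\nu)\]
for $\lambda,\nu\in X_+$, $\mu\in X_s$ and $s<r$. The next Lemma is a variant of Steinberg's Tensor Product Theorem.

\begin{Lem}\label{parabolic}
The $V_s(\lambda)$ with $\lambda\in X_+$ are the irreducible $P_s$-representations, without repetition. The character map is an isomorphism $\Rep(P_s)\cong\Gamma_s$.
\end{Lem}
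\begin{proof}
For $s=r$, the irreducible representations of $P_r$ are those of its Levi quotient. Let $s<r$. The group $(P_s)_{(1)}=(\tilde P_s)_{(1)}$ is an extension of $(M_s)_{(1)}$ by a normal unipotent subgroup. So its irreducible representations are the $L_{M_s}(\mu)$ with $\mu\in X_s$. The first claim follows from Lemma \ref{clifford} by descending induction.

The weight $\lambda$ occurs once in $V_s(\lambda)$, and all other weights are smaller in the dominance order of $\GL_n$. Hence $\ch$ is injective. Its image lies in $\Gamma_s$ by the definition of $V_s(\lambda)$. It is a ring containing $\ch\Rep(M_s)=\Z[X]^{\Sigma_s}$ and $\psi(\Gamma_{s+1})$, so it equals $\Gamma_s$.
\end{proof}

For $\lambda\in X_+$, write $\lambda=p^s\kappa$ with $s\leq r$ as large as possible, and put
\[L(\lambda):=(F^s)^*\soc\ind_{B_s}^{G_s}V_s(\kappa).\]

\begin{Thm}\label{characters}
The $L(\lambda)$ with $\lambda\in X_+$ are the irreducible $G$-representations, without repetition. They are absolutely irreducible, and their characters are linearly independent. If $s<r$ and $\kappa=\omega_i+p\nu$ with $1\leq i\leq n_s$, then
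\[\ch L(\lambda)=\psi^{s+1}\bigl(\ch V_{s+1}(\nu)\bigr)\sum_{j=i}^{n_s}(-1)^{j-i}\bigl(\psi^s(u_se_j)-\psi^{s+1}(u_{s+1}e_j)\bigr),\]
where $e_j$ is the $j$-th elementary symmetric polynomial in $t_1,\ldots,t_{n_s}$. In all other cases
\[\ch L(\lambda)=\psi^s\bigl(u_s\ch V_s(\kappa)\bigr).\]
\end{Thm}
\begin{proof}
Let $s<r$ and $\kappa=\mu+p\nu$ with $\mu\in X_s$. The map $B_s\rightarrow P_s$ splits, so $\Lie B_s$ kills $V_s(\kappa)$ if and only if $\mu=0$. Hence the list is that of Corollary \ref{list}. For $1\leq i\leq n_s$, we have $\omega_i\in X_s$ and $L_{M_s}(\omega_i)=\Lambda^iN_s$. So for $\mu\neq0$, the representation $V_s(\kappa)$ is exceptional exactly when $\mu$ is one of these $\omega_i$. The formulas now follow from Theorem \ref{classification} and \eqref{projection}, as $\bar B_s=B_{s+1}$.

The socle of $\ind_{B_s}^{G_s}V_s(\kappa)$ maps onto $V_s(\kappa)$, and $u_s$ is $1$ plus terms of positive degree. So the part of lowest total degree of $\ch L(\lambda)$ is $\psi^s(\ch V_s(\kappa))$. This has highest weight $\lambda$, with multiplicity one. Linear independence follows. The division algebra of endomorphisms of $L(\lambda)$ acts on a one-dimensional weight space, so it is $k$.
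\end{proof}

\begin{Thm}\label{explicit}
For all $p$ and all $r_1\geq\ldots\geq r_n\geq1$, the character map is a ring isomorphism
\[\Rep(G)\cong\sum_{s=0}^r\psi^s(u_s\Gamma_s)\subset\Z[t_1^{\pm1},\ldots,t_n^{\pm1}].\]
The kernel of the map $\bigoplus_{s=0}^r\Gamma_s\rightarrow\Z[X]$, $(b_s)\mapsto\sum_s\psi^s(u_sb_s)$, is the direct sum over $0\leq s<r$ of the groups
\[\{(\Delta_s\psi(a),-\Delta_sa)\mid a\in\Gamma_{s+1}\}\subset\Gamma_s\oplus\Gamma_{s+1}.\]
The ring $\Rep(G)$ is free of rank $p^{nr}$ over $\psi^r(\Gamma_r)$. It is a finitely generated Cohen--Macaulay domain with normalization $\Gamma_r$.
\end{Thm}
\begin{proof}
The character map is injective by Theorem \ref{characters}. Its image and the relations are given by Theorem \ref{presentation} and Lemma \ref{parabolic}, since $\ch\I_s(b)=\psi^s(u_s\ch b)$.

The set $Y=X_0+pX_1+\ldots+p^{r-1}X_{r-1}$ has $p^{nr}$ elements, and each weight in $X_+$ is uniquely of the form $\lambda+p^r\nu$ with $\lambda\in Y$ and $\nu\in X_+$. Theorem \ref{characters} and the definition of the $V_s$ give
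\[\ch L(\lambda+p^r\nu)=\ch L(\lambda)\cdot\psi^r(\ch L_{M_r}(\nu)).\]
So the $\ch L(\lambda)$ with $\lambda\in Y$ form a basis over $\psi^r(\Gamma_r)$. This is a finitely generated regular ring, so $\Rep(G)$ is finitely generated and Cohen--Macaulay. Finally, we have $\psi^r(\Gamma_r)\subset\ch\Rep(G)\subset\Gamma_r$. The ring $\Gamma_r$ is normal, and it is finite of degree $p^{nr}$ over $\psi^r(\Gamma_r)$. Hence it has the same field of fractions as $\ch\Rep(G)$ and is its normalization.
\end{proof}

For $G(n,r)$, our functor $\I$ is the one of \cite{Sev12}. That paper also defines homomorphisms from $G(n,r)$ to $G(n,r-1)^{(1)}$ for $r\geq2$, and to $\GL_n^{(1)}$ for $r=1$, which restrict to Frobenius on $\GL_n$. We call all of them $T_r$ and put $G(n,0)=\GL_n$. The following answers the question in \cite[Remark 7.2]{Sev12}.

\begin{Cor}
In every characteristic $p>0$ and for all $n,r\geq1$, the map
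\[\I+T_r^*:\Rep(\GL_n)\oplus\Rep(G(n,r-1)^{(1)})\rightarrow\Rep(G(n,r))\]
is surjective.
\end{Cor}
\begin{proof}
Here each $\Gamma_s$ is the ring $\Gamma$ of symmetric Laurent polynomials. The first summand maps onto $u_0\Gamma$. By Theorem \ref{explicit} for $G(n,r-1)$, or directly if $r=1$, the second maps onto $\sum_{s\geq1}\psi^s(u_s\Gamma)$. Now apply Theorem \ref{explicit} to $G(n,r)$.
\end{proof}

Finally, let $K/k$ be a finite field extension of separable degree $d$. By \cite[Theorem 3]{Ras71}, see also \cite[\S4]{RS18}, there is an isomorphism $K\otimes\bar k\cong S^d\otimes\bar k$ for a truncated polynomial algebra $S$ as above. We allow $S=k$, with $X_+=\{0\}$, in the separable case.

\begin{Cor}\label{fields}
If $K/k$ is purely inseparable, then $\Rep(\Aut(K))$ is isomorphic to the ring of Theorem \ref{explicit}. For general $d$, the irreducible representations of $\Aut(K)$ correspond bijectively to the families $(d_\lambda,E_\lambda)_{\lambda\in X_+}$, where $d_\lambda\geq0$, $\sum d_\lambda=d$, and $E_\lambda$ is an irreducible $k$-representation of the symmetric group $\mathfrak S_{d_\lambda}$. The corresponding dimension is
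\[d!\prod_{\lambda}\frac{(\dim L(\lambda))^{d_\lambda}\dim E_\lambda}{d_\lambda!}.\]
\end{Cor}
\begin{proof}
The scheme of algebra isomorphisms from $S^d$ to $K$ is a bitorsor under $\Aut(K)$ and $\Aut(S^d)$. Twisting by it is a tensor equivalence between their categories of representations, and it preserves dimensions. This gives the first claim.

In general $\Aut(S^d)=G^d\rtimes\mathfrak S_d$, see \cite[\S2]{RS18}. As the $L(\lambda)$ are absolutely irreducible, the irreducible $G^d$-representations are their outer tensor products. Let $L$ be such a product in which $L(\lambda)$ occurs $d_\lambda$ times. The stabilizer of its class is $\Sigma=\prod_\lambda\mathfrak S_{d_\lambda}$, and $L$ extends to $G^d\rtimes\Sigma$ by permuting the factors. By Clifford theory, the irreducible representations of $G^d\rtimes\mathfrak S_d$ which contain $L$ are, without repetition, those induced from $L\otimes\bigotimes_\lambda E_\lambda$.
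\end{proof}

\end{document}
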